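\documentclass[11pt,fleqn]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ld}{\mathfrak L_\delta}
\newcommand{\ur}{u_{\rm rad}^\delta}
\newcommand{\ua}{u_{\rm anti}^\delta}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Entire solutions to an anisotropic Ginzburg-Landau equation]{On the classification of entire solutions to an anisotropic Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider entire solutions with finite potential energy of
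\[
-\Delta u-\delta(\partial_x+i\partial_y)^2\bar u=(1-|u|^2)u,\qquad 0<|\delta|<1 .
\]
For small $|\delta|$ we find all solutions of degree $0$ and $\pm1$, with no symmetry or stability assumption. In degree $-1$ there is exactly one up to rigid motions, and it is minimizing and nondegenerate. In degree $+1$ there is a circle of rotationally equivariant solutions, whose potential energies fill an interval. In any given degree $|d|\geq 2$, all solutions are unstable for small $|\delta|$. For every $\delta$, and with no growth assumption, entire minimizers are constant, radial, or of degree $-1$. For small $|\delta|$ this gives their complete list. For $|\delta|$ close to $1$, symmetry in degree one fails.
\end{abstract}
\maketitle

\section{Introduction}

For $\delta\in(-1,1)$, the anisotropic Ginzburg-Landau energy of $u\colon\R^2\to\C$ is
\begin{align}\label{eq:E}
\mathfrak E[u]=\int \frac12|\nabla u|^2+\frac\delta2\re\{(\partial_\eta\bar u)^2\}+\frac14(1-|u|^2)^2\,dx,\qquad \partial_\eta=\partial_x+i\partial_y .
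\end{align}
It models planar liquid crystals with splay constant $1+\delta$ and bend constant $1-\delta$ \cite{clerc,CKP}. The cores of their point defects are described by entire solutions of
\begin{align}\label{eq:GL}
-\Ld u=(1-|u|^2)u\quad\text{in }\R^2,\qquad \Ld u=\Delta u+\delta\,\partial_{\eta\eta}\bar u .
\end{align}

\begin{remark}
The problem is invariant under $(u,\delta)\mapsto(iu,-\delta)$, so \emph{we assume $\delta\leq 0$ throughout}. Up to the null Lagrangian $\delta\det\nabla u$, the density in \eqref{eq:E} is, as in \cite{CKP},
\begin{align}\label{eq:e}
e(u)=e_0(u)+|\delta|(\nabla\times u)^2,\qquad e_0(u)=\frac{1+\delta}2|\nabla u|^2+\frac14(1-|u|^2)^2 .
\end{align}
The equation is invariant under translations, the \emph{rotations} $u\mapsto e^{-i\alpha}u(e^{i\alpha}z)$, the reflection $u\mapsto\overline{u(\bar z)}$, and $u\mapsto -u$. For $\delta\neq0$ it is not invariant under conjugation or general phase shifts.
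\end{remark}

A solution with finite potential energy
\[
P(u)=\int_{\R^2}(1-|u|^2)^2\,dx
\]
satisfies $|u|\to1$ at infinity and has a degree $d\in\Z$ there. A solution is \emph{stable} if
\[
\mathfrak Q_u[v]=\int\mathcal L(u)[v]\cdot v\geq0\quad\forall v\in C_c^\infty,\qquad
\mathcal L(u)[v]=-\Ld v-(1-|u|^2)v+2(u\cdot v)u ,
\]
where $u\cdot v=\re(u\bar v)$. A map $u\in H^1_{loc}$ is a \emph{minimizer} if no compactly supported perturbation lowers its energy.

For $\delta=0$ there is a radial solution $U=f_0(r)e^{i\theta}$, with $f_0(0)=0$, $f_0'>0$ on $[0,\infty)$, and
\begin{align}\label{eq:f0}
f_0=1-\tfrac12r^{-2}+O(r^{-4}),\qquad f_0'=r^{-3}+O(r^{-5})\qquad\text{as }r\to\infty,
\end{align}
see \cite{CET,HH}. We use the following results on the isotropic equation.
\begin{itemize}
\item[(I1)] If $P(u)<\infty$ then $P(u)=2\pi d^2$ (Brezis, Merle and Rivi\`ere \cite{BMR}).
\item[(I2)] If moreover $d=\pm1$, then $u$ is a translate of $e^{i\beta}f_0(r)e^{id\theta}$ for some $\beta\in\R$. These maps are minimizers (Mironescu \cite{M96}).
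\item[(I3)] Among $v$ with $\int|\nabla v|^2+(1-f_0^2)|v|^2+(U\cdot v)^2<\infty$, the form $\mathfrak Q_U$ vanishes only on the span of $\partial_xU,\partial_yU$ \cite{M95,dPFK}.
\item[(I4)] A stable solution with $|u|\to1$ has $|d|\leq1$ (Liu and Zhao \cite{LiuZhao}).
\end{itemize}
Together with the work of Shafrir \cite{shafrir} and Sandier \cite{sandier}, (I2) determines all isotropic minimizers.

For $\delta\ne0$, the literature concerns particular solutions. Lamy and Z\'u\~niga \cite{LZ} study the linear stability of
\[
\ur=f_0\big(r/\sqrt{1+\delta}\big)e^{i\theta}.
\]
In degree $-1$ there is no reduction to an ODE. Kowalczyk, Lamy and Smyrnelis \cite{KLS} construct symmetric solutions of degree $d\leq-1$ for $|\delta|<\delta_0(d)$, and note that degrees $|d|\geq2$ are expected to be unstable. Contreras and Lamy \cite{CL} raise the question of minimizers of degree $-1$. Golovaty, Mironescu and Sternberg \cite{GMS} develop the asymptotic analysis of minimizers with boundary data of negative degree.

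Our main result is the counterpart of (I2)--(I4) for small anisotropy.

\begin{theorem}\label{t:main}
For every $d\in\Z$ there is $\delta_0(d)>0$ such that, for $-\delta_0(d)<\delta<0$, the solutions of \eqref{eq:GL} with $P(u)<\infty$ and degree $d$ are as follows.
\begin{itemize}
\item If $d=-1$, there is exactly one, $\ua$, up to translations and rotations. It is a minimizer, it has a single zero, and it can be normalized so that
\[
\ua(iz)=-i\,\ua(z),\qquad \ua(\bar z)=\overline{\ua(z)} .
\]
Every bounded solution of $\mathcal L(\ua)[v]=0$ is a linear combination of $\partial_x\ua$, $\partial_y\ua$ and $\partial_\theta\ua-i\ua$.
\item If $d=0$, they are constant.
\item If $d=1$, they are the translates of a family $g_\beta(r)e^{i\theta}$, with exactly one member for each $\beta=\arg g_\beta'(0)\in\R/2\pi\Z$. The only stable members are $\pm\ur$. On this family $P$ takes every value in $[2\pi(1+\delta),2\pi(1-\delta)]$.
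\item If $|d|\geq2$, they are all unstable.
\end{itemize}
\end{theorem}

So symmetry in degree one survives a small anisotropy, but uniqueness and the quantization (I1) do not. For minimizers we need no assumption at infinity, and all values of $\delta$ are allowed.

\begin{theorem}\label{t:min}
Let $\delta\in(-1,0)$. Every minimizer has finite potential energy, and is a constant of modulus one, a translate of $\pm\ur$, or a solution of degree $-1$. All three cases occur. In particular, for $|\delta|<\delta_0(-1)$ the nonconstant minimizers are exactly $\pm\ur$ and $\ua$, up to translations and rotations.
\end{theorem}

The smallness assumption cannot be removed from Theorem~\ref{t:main}.

\begin{theorem}\label{t:strong}
For every $n\geq4$ and all $\delta$ close enough to $-1$, there is a solution of degree one with $P(u)<4\pi$ and $u(e^{2i\pi/n}z)=e^{2i\pi/n}u(z)$, no translate of which has the form $g(r)e^{i\theta}$.
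\end{theorem}

\begin{remark}\label{r:LZ}
The map $\ur$ is curl free and minimizes $\int e_0$ by (I2). By \eqref{eq:e} it is therefore a minimizer for every $\delta\in(-1,0]$. This contradicts the instability for $\delta\approx-1$ stated in \cite{LZ}. In \S4.2 of that paper, the interval where $\alpha_n^{-1}<0$ is treated as independent of $n$, although $\alpha_n^{-1}$ contains the term $2(n+1)(f_0')^2$. Higher modes do destabilize the other radial solution $if_0(r/\sqrt{1-\delta})e^{i\theta}$, and this is the source of Theorem~\ref{t:strong}.
\end{remark}

\begin{remark}
The numbers $\delta_0(d)$ come from compactness arguments. We do not prove that they are bounded below uniformly in $d$, nor that the minimizer of degree $-1$ is unique for large $|\delta|$. The recent, partly computer-assisted result (I4) is used only for the last item of Theorem~\ref{t:main}.
\end{remark}

Theorem~\ref{t:main} is not a regular perturbation of the case $\delta=0$. The system has no maximum principle, the estimates of \cite{BMR} do not apply, and the anisotropy has an effect of order one at large distances: the phase of $g_\beta$ oscillates like a pendulum in the variable $\ln r$. Our main tool is a scale-invariant decay estimate, valid for all $\delta$, which we obtain by reading the conservation of stress as a Beltrami system. It yields blow-down limits that solve a scalar equation. We then compare two solutions in a norm that lets their difference grow like $r^{1/2}$, which is insensitive to the drift of the phase.

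Several ideas are borrowed. These are weighted norms for vortex uniqueness \cite{PR}, the passage of stability to the renormalized energy \cite{serfaty}, division by the radial profile \cite{M96}, averaged projections \cite{HKL}, the splitting of a vortex by comparison \cite{shafrir}, the sliding method \cite{BN}, and minimization in a symmetry class \cite{KLS}.

Section~\ref{s:decay} contains the decay estimate, and Section~\ref{s:min} the proof of Theorem~\ref{t:min}. Section~\ref{s:small} treats the limit $\delta\to0$. Section~\ref{s:one} deals with degree one and proves Theorem~\ref{t:strong}. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and Appendix~\ref{a:jac} extends (I3) to slowly growing fields.

\section{Decay away from the vortex cores}\label{s:decay}

We write $\sigma=1-|u|^2$, $D=\nabla\cdot u$ and $\omega=\nabla\times u$. All constants are uniform for $\delta$ in compact subsets of $(-1,0]$.

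\subsection{Uniform bounds and conservation laws}
By \eqref{eq:e}, for any $v$ and any cut-off $\chi$,
\begin{align}\label{eq:cacc}
-\int\Ld v\cdot\chi^2v\geq c\int\chi^2|\nabla v|^2-C\int|\nabla\chi|^2|v|^2 .
\end{align}
Testing \eqref{eq:GL} with $\chi^4u$ on a unit disc gives $\int\chi^4(|\nabla u|^2+|u|^4)\leq C\int\chi^2|u|^2$, so both sides are bounded by a constant. By elliptic regularity, all entire solutions satisfy $\|u\|_{C^m(\R^2)}\leq C_m$ for every $m$. The same bounds hold up to the boundary for solutions in $B_R$, $R\geq4$, with boundary values $u_0=e^{-i\theta}$ or $u_0=ie^{i\theta}$: near the boundary, test with $\chi^4(u-u_0)$.

If $P(u)<\infty$, any limit of translates of $u$ going to infinity is a unimodular solution of $\Ld u=0$, hence a constant. Thus $|u|\to1$ and $\nabla u\to0$ at infinity.

Let $\partial,\db$ be the Wirtinger derivatives, $Z=2\partial u=D+i\omega$ and $F=Z+\delta\bar Z$. Equation \eqref{eq:GL} reads $2\db F=-\sigma u$. Set
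\[
H=2\bar F\,\db u,\qquad G=\tfrac12\sigma^2+2i\delta D\omega .
\]
We have $\partial H=-\sigma\bar u\,\db u+\bar F\db Z=\db(\sigma^2/2)+\bar F\db Z-\bar Z\db F$, and the last two terms add up to $\frac\delta2\db(Z^2-\bar Z^2)$. Also $2\db(F\bar u)=-\sigma|u|^2+|Z|^2+\delta\bar Z^2$. Hence
\begin{align}\label{eq:stress}
\partial H=\db G,\qquad \im G=-2\im\db(F\bar u).
\end{align}
Integrating the real part of $G=\db(\bar zG)-\partial(\bar zH)$ gives the Pohozaev identity of \cite{KLS}: with $\kappa(\zeta)=|\zeta|^2+\delta\re\zeta^2\geq(1+\delta)|\zeta|^2$,
\begin{align}\label{eq:poho}
\int_{B_r}\sigma^2=\int_0^{2\pi}\Big[\frac{r^2}{2}\sigma^2+\kappa(ie^{-i\theta}\partial_\theta u)-\kappa(re^{-i\theta}\partial_ru)\Big](re^{i\theta})\,d\theta .
\end{align}

\subsection{The decay estimate}
Let $\e\in(0,1/2)$ be a small constant, fixed in the next proof, and define the \emph{core set}
\[
\mathcal C(u)=\{|\sigma|+|\nabla\sigma|\geq\e\}.
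\]
Since $\sigma$ is bounded in $C^2$, we have $\int_{B_{1/2}(x)}\sigma^2\geq c(\e)>0$ for $x\in\mathcal C(u)$. So if $P(u)\leq M$, the core set is covered by $N\leq C_M$ unit discs $B_1(x_j)$. We call a disc $B_r(x)$ \emph{free} if $B_{4r}(x)\cap\mathcal C(u)=\emptyset$.

\begin{lemma}\label{l:decay}
If $P(u)\leq M$, then on every free disc
\[
\int_{B_r(x)}|\nabla u|^4+|\nabla^2u|^2+\sigma^2\leq\frac{C_M}{r^2}.
\]
\end{lemma}

\begin{proof}
Below, $C$ is independent of $\e$ and $M$, while $C_M$ may depend on both. Fix $R>0$ and set
\[
K=1+\sup\big\{r^{1/2}\|\nabla u\|_{L^4(B_r(x))}\colon B_r(x)\text{ free},\ r\leq R\big\}<\infty .
\]
We bound $K$ independently of $R$. Take a free disc of radius $r\leq R$, centered at $0$ after a translation.

\emph{Step 1: the modulus.} Covering $B_{3r}$ by free discs of radius $r/4$ gives $\int_{B_{3r}}|\nabla u|^4\leq CK^4/r^2$. Differentiating \eqref{eq:GL} and using \eqref{eq:cacc},
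\[
\int\chi^2(|\nabla^2u|^2+|\nabla\sigma|^2)\leq C\int(\chi^2|\sigma|+|\nabla\chi|^2)|\nabla u|^2 .
\]
In $B_{4r}$ we have $|u|^2\geq1/2$, so the equation gives $|\sigma|\leq C|\nabla^2u|$. Therefore
\begin{align}\label{eq:H2}
\int_{B_{2r}}|\nabla^2u|^2+|\nabla\sigma|^2+\sigma^2\leq CK^4/r^2 .
\end{align}
As $|\sigma|+|\nabla\sigma|\leq\e$ there, the function $\mathcal R=\sigma^2+|\nabla\sigma||\nabla u|$ satisfies $\|\mathcal R\|_{L^2(B_{2r})}\leq C\sqrt\e K^2/r$.

The identity $\db\sigma=-\bar u\db u-u\overline{\partial u}$ gives $\big||2\db u|-|Z|\big|\leq C|\nabla\sigma|$. The function $m=|F||Z|$ satisfies $m\geq(1+\delta)|Z|^2$, and $m\geq2|D\omega|$ by Cauchy-Schwarz. Hence in $B_{2r}$
\begin{align}\label{eq:beltrami}
|H|\geq m-C\mathcal R,\qquad |G|\leq|\delta|m+C\mathcal R,\qquad|\nabla u|^2\leq C(m+\mathcal R).
\end{align}

\emph{Step 2: a weak bound, linear in $K$.} Let $\varrho(y)=\min(r,\frac18\min_j|y-x_j|)$. Either $B_{\varrho(y)}(y)$ is free or $\varrho(y)\leq1/4$. In both cases the mean of $|\nabla u|$ on this disc is at most $CK/\varrho(y)$. Since $\varrho$ is $\frac18$-Lipschitz, Fubini's theorem yields
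\begin{align}\label{eq:L1}
\int_{B_s}|\nabla u|\leq CK\int_{B_{2s}}\frac1\varrho\leq C_MK\frac{s^2}r\qquad\text{for }s\geq r .
\end{align}
Let $\varphi\in C_c^\infty(B_{2r})$ satisfy $|\nabla^j\varphi|\leq r^{-j}$ for $j\leq2$, and let $X=(\pi\bar z)^{-1}*\varphi$. Then $\partial X=\varphi$ and $|\nabla^jX|\leq Cr^2(r+|z|)^{-1-j}$ for $j\leq2$. Test $\partial H=\db G$ with $\chi(z/L)X$, where $\chi$ is a cut-off equal to $1$ near $0$, and integrate the term $\im G$ by parts using \eqref{eq:stress}. Since $H\to0$ at infinity, letting $L\to\infty$ and using \eqref{eq:L1} gives
\begin{align}\label{eq:weak}
\Big|\int H\varphi\Big|\leq CM+C\int\frac{r^2|\nabla u|}{(r+|z|)^3}\leq C_MK .
\end{align}
The same bound for $\int G\varphi$ follows directly from \eqref{eq:stress} and \eqref{eq:L1}.

\emph{Step 3: conclusion.} By \eqref{eq:stress} there is $\Psi$ with $\db\Psi=H$, $\partial\Psi=G$ and zero mean on $B_{2r}$. The compact embedding $H^1(B_2)\subset L^2(B_2)$ (Ehrling's lemma) and scaling give
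\[
\|\Psi\|_{L^2(B_{2r})}\leq\e r\|\nabla\Psi\|_{L^2(B_{2r})}+C(\e)\sup_\varphi\Big|\int\varphi\nabla\Psi\Big|\leq C\e K^2+C_MK,
\]
with $\varphi$ as in \eqref{eq:weak}. Let $\chi$ be a cut-off between $B_r$ and $B_{2r}$. Since $\|\db(\chi\Psi)\|_{L^2}=\|\partial(\chi\Psi)\|_{L^2}$,
\[
\|\chi H\|_{L^2}\leq\|\chi G\|_{L^2}+Cr^{-1}\|\Psi\|_{L^2(B_{2r})}.
\]
By \eqref{eq:beltrami} and $|\delta|<1$, we obtain $r\|\nabla u\|^2_{L^4(B_r)}\leq C\sqrt\e K^2+C_MK$. Fix $\e$ so that $C\sqrt\e\leq1/4$ and take the supremum over discs. This gives $K\leq C_M$, and \eqref{eq:H2} completes the proof.
\end{proof}

\subsection{Blow-down limits}\label{ss:blow}
Let $u_k$ be solutions with parameters $\delta_k\to\delta$ and $P(u_k)\leq M$. Let $\ell_k\to\infty$, and set $\hat u_k=u_k(\ell_k\cdot)$ and $\hat\sigma_k=\ell_k^2\sigma_k(\ell_k\cdot)$. Along a subsequence, the sets $\mathcal C(u_k)/\ell_k$ accumulate only at a finite set $\Sigma\subset\R^2$. By Lemma~\ref{l:decay} we may assume that, locally in $\R^2\setminus\Sigma$,
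\begin{align}\label{eq:conv}
\hat u_k\to u_\infty\text{ weakly in }H^2\text{ and strongly in }H^1\cap L^\infty,\qquad\hat\sigma_k\rightharpoonup\lambda\text{ in }L^2 .
\end{align}
Then $|u_\infty|=1$ and $-\Ld u_\infty=\lambda u_\infty$. Locally $u_\infty=e^{i\phi}$, where $\phi\in H^2$ solves a scalar uniformly elliptic equation, with coefficients smooth in $\phi$ and right-hand side quadratic in $\nabla\phi$. Hence $\phi$ is smooth, and $|\nabla^j\phi|\leq C_{M,j}\dist(\cdot,\Sigma)^{-j}$ for $j\geq1$.

When $u_k=u$ is a fixed solution of degree $d$, we call $u_\infty$ a \emph{tangent map} of $u$, and write
\[
u_\infty=e^{i(\theta+\psi(t,\theta))},\qquad t=\ln r,\qquad\psi(t,\theta+2\pi)=\psi(t,\theta)+2\pi(d-1).
\]
The function $\psi$ has bounded derivatives of all positive orders. It is a critical point of the energy, which now reads $\frac12\iint A(\psi)\xi\cdot\xi\,dt\,d\theta$ with
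\[
\xi=(\psi_t,1+\psi_\theta),\qquad A(\psi)=\begin{pmatrix}2-a&-\delta\sin2\psi\\-\delta\sin2\psi&a\end{pmatrix},\qquad a=1+\delta\cos2\psi .
\]
Averaging \eqref{eq:poho} over radii and passing to the limit,
\begin{align}\label{eq:P}
P(u)=\int_0^{2\pi}\big[a\,\xi_2^2-(2-a)\,\xi_1^2\big]\,d\theta\qquad\text{for all }t.
\end{align}
The equation for $\psi$ is invariant under translations and under $\psi\mapsto\psi+\pi$. Compactness and the strong maximum principle therefore give the following sliding principle.
\begin{itemize}
\item[(S)] Let $y\in\R^2$ and $j\in\Z$. If $\psi(\cdot+y)-\psi-j\pi$ has infimum $0$ or supremum $0$, then some limit $\psi^*$ of translates of $\psi$ (modulo $\pi$) satisfies $\psi^*(\cdot+y)=\psi^*+j\pi$.
\end{itemize}

\section{Study of minimizers}\label{s:min}

In this section $\delta\in(-1,0)$ is arbitrary. In \S\S\ref{ss:fin}--\ref{ss:deg}, $u$ is a minimizer and $E(R)=\int_{B_R}e(u)$.

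\subsection{Finiteness of the potential energy}\label{ss:fin}
Let $R\geq4$ and $g(\theta)=u(Re^{i\theta})$. The harmonic function $h$ in $B_{R-1}$ with boundary values $g(\theta)$ satisfies
\[
\int|\nabla h|^2\leq\|g\|_{L^2}\|g'\|_{L^2}\leq C\sqrt{RE'(R)} .
\]
For $|b|\leq1/2$, let $p_b(y)$ be the point where the ray from $b$ through $y$ meets $\mathbb S^1$, and let $\Pi_b(y)=\min(1,R|y-b|)\,p_b(y)$. For $y$ in a bounded set, $|\Pi_b(y)-y|\leq C|1-|y|^2|$, and
\[
\int_{|b|\leq1/2}|\nabla\Pi_b(y)|^2\,db\leq C\ln R,\qquad\int_{|b|\leq1/2}(1-|\Pi_b(y)|^2)^2\,db\leq\frac\pi{R^2}.
\]
Compare $u$ with the map that equals $\Pi_b\circ h$ in $B_{R-1}$ and interpolates linearly in $r$ between $\Pi_b\circ g$ and $g$ in $B_R\setminus B_{R-1}$. Averaging over $b$ and using $E'\leq CR$,
\[
E\leq C_0+C\ln R\,\big(\sqrt{RE'}+E'\big)\leq C_0+C\ln R\,\sqrt{RE'} .
\]
Wherever $E>C_0$, this says that $-\frac d{dR}(E-C_0)^{-1}\geq c/(R\ln^2R)$. Integrating from $R$ to $\infty$ gives $E\leq C_0+C\ln R$. Hence $\liminf RE'(R)\leq C$, and \eqref{eq:poho} yields
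\begin{align}\label{eq:Pmin}
P(u)\leq C\liminf_{R\to\infty}RE'(R)<\infty .
\end{align}

\subsection{A calibration in negative degree}
For $\mu>0$ let $h(\psi)=\sqrt{1+\mu/a(\psi)}$. The integral $\int_0^\pi d\psi/h$ decreases from $\pi$ to $0$ as $\mu$ grows, and we choose $\mu$ so that it equals $\pi/2$. A solution of $\psi_\theta=-h(\psi)$ then defines a $0$-homogeneous map $u_-$ of degree $-1$. Let $c_-$ be its energy per unit of $t$. The map $u_+=e^{i\theta}$ has energy $c_+=\pi(1+\delta)$ per unit of $t$.

For any $\psi$, expanding $A(\xi-\xi_0)\cdot(\xi-\xi_0)\geq0$ with $\xi_0=(0,1-h)$ gives
\begin{align}\label{eq:calib}
\tfrac12A\xi\cdot\xi\geq-\delta(1-h)\sin2\psi\;\psi_t+a(1-h)\,\psi_\theta-\tfrac\mu2,
\end{align}
with equality only if $\xi=\xi_0$. The coefficient of $\psi_t$ is an odd periodic function of $\psi$, so its primitive is periodic. Thus a unimodular map of degree $d$ has energy at least $\Gamma(d)T-C$ on $\{0<t<T\}$, where
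\[
\Gamma(d)=(d-1)\int_0^{2\pi}a(1-h)\,d\psi-\pi\mu .
\]
Inequality \eqref{eq:calib} is an equality for $u_-$ and is strict for constant maps, so $\Gamma(-1)=c_-$ and $\Gamma(0)<0$. Since $\Gamma$ is affine,
\begin{align}\label{eq:super}
\Gamma(d)=|d|c_--(|d|-1)\Gamma(0)>|d|c_-\qquad\text{for }d\leq-2 .
\end{align}

\begin{remark}
By \eqref{eq:calib}, $u_-$ is minimizing among unimodular maps in every annulus. This disagrees with the third item of \cite[Theorem~1.1]{CL}. No result of \cite{CL} is used here.
\end{remark}

\subsection{The degree of a minimizer}\label{ss:deg}
Let $u(R_k\cdot)$ converge to a tangent map $u_\infty$. Interpolate modulus and phase separately in $B_2\setminus B_1$. By \eqref{eq:conv}, this connects $u_\infty$ to $u(R_k\cdot)$ with an energy that tends to the energy of $u_\infty$ in that annulus. In $B_1$, use a fixed unimodular map equal to $u_\infty$ on $\partial B_1$ and smooth except at $|d|$ points, near which it is a translate of $u_\pm$, where $\pm$ is the sign of $d$. Cut off its modulus within distance $1/R_k$ of these points. Minimality gives
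\begin{align}\label{eq:upper}
E(R_k)\leq|d|c_\pm\ln R_k+C .
\end{align}

\emph{Case $d=0$.} Then $E$ is bounded, so $P(u)=0$ by \eqref{eq:Pmin} and $u$ is constant.

\emph{Case $|d|\geq2$.} For $d\leq-2$, the calibration applied to tangent maps shows that
\[
\liminf_{R\to\infty}\,[E(e^TR)-E(R)]\geq\Gamma(d)T-C\qquad\text{for every }T>0 .
\]
Hence $\liminf E/\ln R\geq\Gamma(d)$, which contradicts \eqref{eq:super} and \eqref{eq:upper}. For $d\geq2$ the same argument applies with $c_+d^2>c_+d$ in place of $\Gamma(d)$, because $A\geq(1+\delta)I$.

\emph{Case $d=1$.} By \eqref{eq:upper} we may choose a new sequence $R_k$ with $E(2R_k)-E(R_k)\leq c_+\ln2+o(1)$. By \eqref{eq:e}, the corresponding tangent map has constant $\psi$ and zero curl in $B_2\setminus B_1$. After a change of sign it equals $e^{i\theta}$ there. We can then connect $u$ and $\ur$ across $B_{2R_k}\setminus B_{R_k}$, in either order, with energy $c_+\ln2+o(1)$ for both $e$ and $e_0$. The minimality of $u$ for $e$ and of $\ur$ for $e_0$ gives
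\[
\int_{B_{R_k}}e(u)\leq\int_{B_{R_k}}e_0(\ur)+o(1)\leq\int_{B_{R_k}}e_0(u)+o(1).
\]
So $\omega\equiv0$ and $-(1+\delta)\Delta u=\sigma u$. By (I2), $u$ is a translate of $e^{i\beta}\ur$, and $\omega\equiv0$ forces $e^{i\beta}=\pm1$.

\subsection{Existence in degree $-1$}\label{ss:ex}
We use the customary blow-up of Dirichlet minimizers (compare \cite{GMS}). Let $u_R$ minimize the energy in $B_R$ with boundary values $e^{-i\theta}$. By \eqref{eq:poho},
\[
\int_{B_R}\sigma^2+(1+\delta)R\int_{\partial B_R}|\partial_ru_R|^2\leq2\pi .
\]
Hence $\{|u_R|\leq1/2\}$ is covered by a bounded number of unit discs.

The distance from this set to $\partial B_R$ tends to infinity. Otherwise a limit of translates of $u_R$ would be a nonconstant solution in a half-plane, with constant unimodular trace and zero normal derivative. Extended by that constant, it would be an entire solution. Entire solutions are real analytic \cite{morrey}, so this is impossible.

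Along a subsequence, the discs form finitely many clusters of bounded size whose mutual distances diverge. Around each cluster, $u_R$ converges to an entire minimizer. The degrees of these minimizers add up to $-1$, so one is negative, and it equals $-1$ by \S\ref{ss:deg}.

With Remark~\ref{r:LZ}, this proves Theorem~\ref{t:min}, apart from its last sentence, which will follow from Theorem~\ref{t:main}.

\section{Study of small anisotropy}\label{s:small}

\subsection{Potential energy and bubbles}

\begin{lemma}\label{l:P}
Let $u$ be a solution of degree $d$ with $P(u)<\infty$. If $|\delta|$ is small enough, depending only on $d$, then $P(u)\leq2\pi d^2(1+C_d|\delta|)$.
\end{lemma}

\begin{proof}
Take a tangent map. The function $s\mapsto\sup|\psi(t,\theta+s)-\psi(t,\theta)|$ is continuous and vanishes at $0$. If it equals $\pi$ at some $s>0$, then (S) gives $\psi^*(t,\theta+s)=\psi^*(t,\theta)\pm\pi$, which forces $s|d-1|=\pi$. So it stays below $\pi$ as long as $s|d-1|<\pi$.

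Let $\varphi$ be $\psi-(d-1)\theta$ minus its mean in $\theta$. By the above, $|\varphi|\leq C_d$. Let $\langle\cdot\rangle$ denote limits of averages over $(0,T)\times(0,2\pi)$ along a suitable sequence $T\to\infty$. Test the equation $\nabla\cdot(A\xi)=\frac12A'\xi\cdot\xi$ with $\varphi$. The boundary terms are bounded and $|A-I|+|A'|\leq C|\delta|$, so
\[
\langle|\nabla\varphi|^2\rangle=\langle\xi\cdot\nabla\varphi\rangle\leq C_d|\delta|\langle|\xi|^2\rangle .
\]
For $|\delta|\leq1/2$, \eqref{eq:P} and $P\geq0$ give $\langle\xi_1^2\rangle\leq3\langle\xi_2^2\rangle$. Therefore
\[
\langle\xi_2^2\rangle=d^2+\langle\varphi_\theta^2\rangle\leq d^2+4C_d|\delta|\langle\xi_2^2\rangle .
\]
Since $P(u)\leq2\pi(1+|\delta|)\langle\xi_2^2\rangle$ by \eqref{eq:P}, the lemma follows.
\end{proof}

\begin{lemma}\label{l:bubbles}
Let $\delta_k\to0$ and let $u_k$ be solutions with finite potential energy and fixed degree $d\neq0$. Along a subsequence, there are $L>0$ and points $x_k^1,\dots,x_k^n$ with diverging mutual distances such that the following hold.
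\begin{itemize}
\item[(a)] $\mathcal C(u_k)\subset\bigcup_jB_L(x_k^j)$, and $u_k(x_k^j+\cdot)$ converges in $C^\infty_{loc}$ to an isotropic solution with finite potential energy and degree $d_j\neq0$. Moreover $\sum d_j=d$ and $\sum d_j^2\leq d^2$.
\item[(b)] Suppose that $x_k^1=0$, that $\ell_k\to\infty$, and that $\ell_k\leq|x_k^i-x_k^j|$ for $i\neq j$. Then every blow-down limit at scale $\ell_k$ has phase
\[
\phi=\beta+\sum d_j\arg(z-z_j),
\]
where $\beta\in\R$ and the sum is over the finite limits $z_j$ of $x_k^j/\ell_k$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:P}, the core sets are covered by boundedly many unit discs. Group them into clusters and choose $x_k^j\in\mathcal C(u_k)$ in each. The local limits are nonconstant, so (a) follows from (I1), Fatou's lemma and additivity of the degree.

In (b), $\phi$ is harmonic and $|\nabla\phi|\leq C/\dist(\cdot,\{z_j\})$. So $\partial\phi$ is a rational function with simple poles that vanishes at infinity, and
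\[
\phi=\beta+\sum\big(d_j\arg(z-z_j)+\alpha_j\ln|z-z_j|\big),\qquad\alpha_j\in\R .
\]
Apply \eqref{eq:poho} to the discs $B_{s\ell_k}(x_k^j)$, and let $k\to\infty$ and then $s\to0$. With Fatou's lemma and (I1), this gives $2\pi d_j^2\leq2\pi(d_j^2-\alpha_j^2)$. Hence $\alpha_j=0$.
\end{proof}

\subsection{Instability for $|d|\geq2$}\label{ss:unst}
Suppose that $|d|\geq2$ and that the solutions $u_k$ of Lemma~\ref{l:bubbles} are stable. We derive a contradiction. Their local limits are stable, so $n\geq2$ by (I4). Let $\ell_k$ be the smallest mutual distance. We may assume that $x_k^1=0$ and $|x_k^2|=\ell_k$, so that $\Sigma=\{z_j\}$ has at least two points.

Given $b_j\in\C$, let $w$ be a smooth real function on $\R^2\setminus\Sigma$, with bounded support, equal to $b_j\cdot\nabla\phi$ near each $z_j$. We claim that
\begin{align}\label{eq:stablim}
-\int_{\R^2\setminus\Sigma}w\,\Delta w\geq0 .
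\end{align}
Choose a field $X\in C_c^\infty$ equal to $b_j$ near $z_j$. Then $\chi=w-X\cdot\nabla\phi\in C_c^\infty(\R^2\setminus\Sigma)$. Set $v_k=X\cdot\nabla\hat u_k+i\chi\hat u_k$. The rescaled linearized operator $\mathcal L_k$ annihilates $\partial_l\hat u_k$, so
\[
\mathcal L_kv_k=-\sum_{l=1,2}[\mathfrak L_{\delta_k},X^l]\,\partial_l\hat u_k-\mathfrak L_{\delta_k}(i\chi\hat u_k)-i\chi\hat\sigma_k\hat u_k .
\]
This is supported in a fixed compact subset of $\R^2\setminus\Sigma$. By \eqref{eq:conv} it converges weakly in $L^2$ to the same expression with $\Delta$, $u_\infty$ and $\lambda=|\nabla\phi|^2$. The component of that limit along $iu_\infty$ is $-\Delta(X\cdot\nabla\phi)-\Delta\chi=-\Delta w$. On the same compact set, $v_k\to iwu_\infty$ strongly in $L^2$. Thus $\int\mathcal L_kv_k\cdot v_k\geq0$ implies \eqref{eq:stablim}.

Now let $\theta_j=\arg(z-z_j)$ and $h=\sum d_j\,b_j\cdot\nabla\theta_j$. The function
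\[
h_j=b_j\cdot\nabla\phi-h=\sum_{l\neq j}d_l(b_j-b_l)\cdot\nabla\theta_l
\]
is harmonic near $z_j$. Since points have zero capacity, there are functions $\zeta\in C_c^\infty(\R^2)$ equal to $h_j$ near each $z_j$, with $\int|\nabla\zeta|^2$ arbitrarily small. Take $w=\chi_Rh+\zeta$, where $\chi_R$ is a cut-off at a large radius $R$. As $h=O(1/r)$ at infinity,
\[
-\int w\,\Delta w=O(R^{-2})+\int|\nabla\zeta|^2-\int h\,\Delta\zeta .
\]
Using $b\cdot\nabla\theta=-(ib)\cdot\nabla\ln r$ and $\nabla^2\theta(z)[p,q]=-\im(pq/z^2)$, we compute
\[
-\int h\,\Delta\zeta=-2\pi\sum_jd_j\,(ib_j)\cdot\nabla h_j(z_j)=2\pi\re\sum_{j<l}d_jd_l\frac{(b_j-b_l)^2}{(z_j-z_l)^2}.
\]
By \eqref{eq:stablim}, this is nonnegative for all $(b_j)$. Multiplying all $b_j$ by a common phase shows that the complex quadratic form on the right vanishes identically. But its coefficient of $b_1b_2$ is $-2d_1d_2/(z_1-z_2)^2\neq0$, a contradiction.

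\subsection{Rigidity for $d=\pm1$}
A solution of degree $\pm1$ has a zero, and we call it \emph{centered} if $P(u)<\infty$ and $u(0)=0$. Set $\Lambda(v)=\partial v(0)$ if $d=1$, and $\Lambda(v)=\db v(0)$ if $d=-1$.

For centered solutions with $\delta_k\to0$, Lemma~\ref{l:bubbles} holds with $n=1$ and $x_k^1=0$. By (I2) the local limit is $e^{i\beta}f_0e^{id\theta}$. Consequently, for small $|\delta|$, every centered solution vanishes only at $0$, the matrix $\nabla u(0)$ is invertible, and $\Lambda(u)\neq0$.

\begin{lemma}\label{l:rigid}
Let $|\delta|$ be small enough and let $u,\tilde u$ be centered solutions of the same degree $d=\pm1$.
\begin{itemize}
\item[(a)] If $\arg\Lambda(u)=\arg\Lambda(\tilde u)$, then $u=\tilde u$.
\item[(b)] If $\mathcal L(u)[v]=0$, $\|v\|_{L^2(B_R)}=O(R)$, $v(0)=0$ and $\Lambda(v)\in\R\Lambda(u)$, then $v=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) set $v=u-\tilde u$, and in case (b) set $\tilde u=u$. In both cases $v(0)=0$, $\Lambda(v)\in\R\Lambda(u)$, and
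\begin{align}\label{eq:v}
-\Ld v+2(w\cdot v)w=\frac{\sigma+\tilde\sigma}2\,v,\qquad w=\frac{u+\tilde u}2 .
\end{align}
Suppose that $v_k\neq0$ along a sequence $\delta_k\to0$. The supremum
\[
N_k=\sup_{R\geq1}R^{-3/2}\|v_k\|_{L^2(B_R)}\in(0,\infty)
\]
is attained at some $R_k$. We pass to subsequences freely.

\emph{Case 1: $R_k$ is bounded.} Both $u_k$ and $\tilde u_k$ converge to the same map $U_*=e^{i\beta}f_0e^{id\theta}$. By elliptic estimates, $v_k/N_k$ converges in $C^2_{loc}$ to a nonzero solution $v$ of the isotropic equation $\mathcal L(U_*)[v]=0$, with $\|v\|_{L^2(B_R)}\leq R^{3/2}$ for $R\geq1$. By Appendix~\ref{a:jac},
\[
v=c_1\partial_xU_*+c_2\partial_yU_*+c_3\,iU_*,\qquad c_j\in\R .
\]
The condition $v(0)=0$ gives $c_1=c_2=0$. Then $\Lambda(v)\in\R\Lambda(U_*)$ gives $c_3=0$, a contradiction.

\emph{Case 2: $R_k\to\infty$.} Blow down at scale $R_k$ and set $\hat v_k=v_k(R_k\cdot)/(N_kR_k^{1/2})$. Then $\|\hat v_k\|_{L^2(B_s)}\leq s^{3/2}$ for $s\geq1/R_k$, with equality at $s=1$. For $\chi\in C_c^\infty(\R^2\setminus\{0\})$, \eqref{eq:v}, \eqref{eq:cacc} and \eqref{eq:conv} give
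\[
\int|\nabla(\chi\hat v_k)|^2+R_k^2\chi^2(\hat w_k\cdot\hat v_k)^2\leq C_\chi\big(1+\|\chi\hat v_k\|_{L^4}^2\big)\leq C_\chi\big(1+\|\nabla(\chi\hat v_k)\|_{L^2}\big),
\]
where the last step uses Ladyzhenskaya's inequality. So $\hat v_k\to v$ weakly in $H^1_{loc}(\R^2\setminus\{0\})$. By the bound on small discs, the convergence is also strong in $L^2_{loc}(\R^2)$, and
\begin{align}\label{eq:half}
\|v\|_{L^2(B_1)}=1,\qquad\|v\|_{L^2(B_s)}\leq s^{3/2}\quad\text{for all }s>0 .
\end{align}

By Lemma~\ref{l:bubbles}(b), the blow-down limits of $u_k$ and $\tilde u_k$ are constant multiples of $e^{id\theta}$. If they differed, $v$ would be proportional to their difference. Then $|v|$ would be a positive constant, which contradicts \eqref{eq:half} as $s\to0$.

So both limits equal the same map $u_\infty$. The energy bound above gives $u_\infty\cdot v=0$, that is, $v=i\varphi u_\infty$ with $\varphi$ real. Test the rescaled equation \eqref{eq:v} with $i\chi\hat w_k$, which removes the term containing $R_k^2$. In the limit,
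\[
\int\nabla v\cdot\nabla(i\chi u_\infty)=\int|\nabla u_\infty|^2\varphi\chi,\qquad\text{that is,}\qquad\int\nabla\varphi\cdot\nabla\chi=0 .
\]
Thus $\varphi$ is harmonic in $\R^2\setminus\{0\}$. Its Fourier coefficients are combinations of $r^{\pm n}$, or of $1$ and $\ln r$. The bound in \eqref{eq:half}, as $s\to0$ and $s\to\infty$, forces all of them to vanish. This contradicts $\|v\|_{L^2(B_1)}=1$.
\end{proof}

\section{Study of degree one}\label{s:one}

The map $g(r)e^{i\theta}$, with $g=g_1+ig_2$, solves \eqref{eq:GL} if and only if
\begin{align}\label{eq:ode}
(1+\delta)Tg_1=-\sigma g_1,\qquad(1-\delta)Tg_2=-\sigma g_2,\qquad T=\frac{d^2}{dr^2}+\frac1r\frac d{dr}-\frac1{r^2}.
\end{align}

\subsection{Existence of spirals for $\delta\in(-1,0)$}\label{ss:spiral}
Fix $\beta\in\R$. For $s>0$, let $g$ be the maximal solution with $g(0)=0$ and $g'(0)=se^{i\beta}$. It exists and depends continuously on $s$, because $g/r$ solves a radial semilinear system in $\R^4$. Identity \eqref{eq:poho} reads
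\[
I(r):=\int_0^r\sigma(\rho)^2\rho\,d\rho=\tfrac12r^2\sigma^2+\kappa(g)-\kappa(rg').
\]
At a zero of $\sigma$, the right-hand side is at most $1-\delta$. So $\sigma$ cannot vanish once $I>1-\delta$, and the open sets
\[
S_\pm=\{s>0\colon I(r)>1-\delta\text{ and }\pm\sigma(r)>0\text{ for some }r\}
\]
are disjoint.

Small $s$ belong to $S_+$, since $g\to0$ locally uniformly as $s\to0$. As $s\to\infty$, the function $s^{-1/2}g(s^{-1/2}r)$ converges on a fixed interval $[0,r_0]$ to a limit that is nonzero at $r_0$. Then both $I$ and $|g|$ tend to infinity at $r=r_0s^{-1/2}$, so large $s$ belong to $S_-$.

By connectedness, some $s$ lies in neither set. For this $s$ we have $I\leq1-\delta$ on the whole interval of existence. In particular $\sigma g$ is integrable on bounded intervals, so $g$ cannot blow up. We obtain an entire solution of degree one with $P\leq2\pi(1-\delta)$ and $\arg g'(0)=\beta$.

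\subsection{Instability of spirals for small $|\delta|$}\label{ss:spinst}
Let $u=g(r)e^{i\theta}$ be a solution with $P(u)<\infty$ and $g_2\not\equiv0$. We first show that
\begin{align}\label{eq:Pstrict}
P(u)>2\pi(1+\delta).
\end{align}
Write $g(\sqrt{1+\delta}\,r)=f_0(r)(y_1+iy_2)$, let dots denote derivatives in $t=\ln r$, and set
\[
\gamma=\frac{1-\delta}{1+\delta},\quad p=\frac{rf_0'}{f_0},\quad q=r^2(1-f_0^2),\quad S=r^2f_0^2,\quad\nu=1-y_1^2-y_2^2 .
\]
System \eqref{eq:ode} becomes
\[
\ddot y_1+2p\dot y_1=-S\nu y_1,\qquad\gamma(\ddot y_2+2p\dot y_2)=-S\nu y_2+(\gamma-1)qy_2 .
\]
Hence $J=\frac12S\nu^2+(\gamma-1)qy_2^2-\dot y_1^2-\gamma\dot y_2^2$ satisfies $J(-\infty)=0$ and
\[
\dot J=\tfrac12\dot S\nu^2+4p(\dot y_1^2+\gamma\dot y_2^2)+(\gamma-1)\dot q\,y_2^2 .
\]
By \eqref{eq:f0}, we have $\int\dot q\,dt=1$, $|\dot q|\leq Ce^{-2|t|}$ and $p\geq ce^{-2|t|}$. Hardy's inequality then gives
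\[
\int\dot q\,y_2^2\geq\tfrac12y_2(0)^2-C\int e^{-2|t|}(y_2-y_2(0))^2\geq\tfrac12y_2(0)^2-C\int p\,\dot y_2^2 .
\]
Since $\dot S>0$, it follows that $J(+\infty)>0$ when $\gamma-1>0$ is small.

Along a blow-down, $S\nu$ is bounded in $L^2_{loc}$ by \eqref{eq:conv}, so $S\nu^2\to0$ in $L^1_{loc}$. For a tangent map, whose phase $\psi$ depends only on $t$, we get
\[
J(+\infty)=(\gamma-1)\sin^2\psi-(\sin^2\psi+\gamma\cos^2\psi)\dot\psi^2=\frac{P(u)}{2\pi(1+\delta)}-1,
\]
by \eqref{eq:P}. This proves \eqref{eq:Pstrict}.

The same formula shows that, modulo $\pi$, the function $\psi$ stays in a compact subset of $(0,\pi)$. It is a critical point of the pendulum action $\int(2-a)\dot\psi^2+a\,dt$. The only critical point of $a$ in $(0,\pi)$ is the nondegenerate maximum $\pi/2$, so $\psi$ is periodic or equal to $\pi/2$. In both cases the Jacobi equation has a nontrivial solution with infinitely many zeros, namely $\dot\psi$ or a sinusoid. Hence the second variation of the action is negative in some direction $\chi\in C_c^\infty(\R)$.

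By \eqref{eq:conv}, the rescaled second variation of $\mathfrak E$ in the direction $i\chi\hat u_k$ converges to
\[
\int-\Ld(i\chi u_\infty)\cdot i\chi u_\infty-\lambda\chi^2=\frac{d^2}{ds^2}\Big|_{s=0}\int e(e^{is\chi}u_\infty)<0,
\]
where the integrals are over the support of $\chi$. So $u$ is unstable.

\subsection{Symmetry breaking for $\delta\approx-1$}
We prove Theorem~\ref{t:strong}. Consider the class of maps such that
\begin{align}\label{eq:class}
u(e^{2i\pi/n}z)=e^{2i\pi/n}u(z),\qquad u(\bar z)=-\overline{u(z)} .
\end{align}
Minimize the energy in $B_R$ in this class, with boundary values $ie^{i\theta}$. The minimizers solve \eqref{eq:GL} by symmetric criticality, and $\int_{B_R}\sigma^2\leq2\pi(1-\delta)$ by \eqref{eq:poho}. A subsequence converges to an entire solution $u$ in the class \eqref{eq:class}. It satisfies $u(0)=0$, $P(u)<4\pi$, and $\mathfrak Q_u[v]\geq0$ for all test functions $v$ in the class.

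\emph{The degree is one.} By \eqref{eq:class}, $d\equiv1$ modulo $n$. Suppose that $d\neq1$ and take a tangent map. The reflection symmetry makes $\psi(t,0)$ constant, so $\psi-(d-1)\theta$ is bounded. Fix $\tau\in\R$, and let $s_*\geq0$ be the least number such that
\[
(d-1)\big(\psi(t+\tau,\theta+s)-\psi(t,\theta)\big)\geq0\qquad\text{for all }t,\ \theta\text{ and }s\geq s_* .
\]
If $s_*>0$, then (S) provides a limit $\psi^*$ invariant under translation by $(\tau,s_*)$. This is impossible because $\psi^*-(d-1)\theta$ is bounded. So $s_*=0$ for every $\tau$, and $\psi$ does not depend on $t$. Since $a/\sqrt2\leq\sqrt a\leq\sqrt2$, \eqref{eq:P} gives
\[
2\sqrt\pi>\sqrt{P(u)}=\|\sqrt a\,(1+\psi_\theta)\|_{L^2(0,2\pi)}\geq\frac1{\sqrt{2\pi}}\int_0^{2\pi}\sqrt a\,|\psi_\theta|\,d\theta-2\sqrt\pi\geq\sqrt\pi\,(|d-1|-2).
\]
Thus $|d-1|<4\leq n$, a contradiction.

\emph{The solution is not equivariant.} Suppose that $u(z_0+\cdot)=g(r)e^{i\theta}$. The smallest disc containing $\mathcal C(u)$ is centered both at $z_0$ and at $0$, so $z_0=0$. By \eqref{eq:class}, $g_1=0$. Then \eqref{eq:ode} and (I2) give $g=\pm if$ with $f=f_0(r/\sqrt{1-\delta})$.

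Take $v=\nabla h$, where $h=\chi(r)\sin(Nr)\sin(n\theta)$ and $0\neq\chi\in C_c^\infty(1,2)$. This field is curl free and satisfies \eqref{eq:class}, and
\[
\mathfrak Q_u[v]=(1+\delta)\int|\nabla^2h|^2+\int\Big[\frac{2f^2}{r^2}h_\theta^2-(1-f^2)|\nabla h|^2\Big].
\]
The second integral is at most $C_n-cN^2$, uniformly in $\delta\in[-1,0]$. Fix $N$ so that this bound is negative. Then $\mathfrak Q_u[v]<0$ for $\delta$ close to $-1$, a contradiction. This proves Theorem~\ref{t:strong}.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

If $d=0$, Lemma~\ref{l:P} gives $P(u)=0$. Then $u$ is a bounded solution of $\Ld u=0$, hence constant. If $|d|\geq2$, \S\ref{ss:unst} excludes stable solutions along any sequence $\delta_k\to0$.

Let $d=-1$. By \S\ref{ss:ex} there is a centered minimizer. A rotation by $\alpha$ multiplies $\Lambda(u)$ by $e^{-2i\alpha}$, so every centered solution can be rotated to satisfy $\Lambda(u)>0$. By Lemma~\ref{l:rigid}(a) there is only one such solution, which we call $\ua$. The transformations $u\mapsto iu(iz)$ and $u\mapsto\overline{u(\bar z)}$ preserve this normalization, so they fix $\ua$.

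The three fields in the statement solve the linearized equation, and their $L^2(B_R)$ norms are $O(R)$ by Lemma~\ref{l:decay}. Let $v$ be a bounded solution of the linearized equation. Subtracting a combination of $\partial_x\ua$ and $\partial_y\ua$, we arrange that $v(0)=0$. The field $\partial_\theta\ua-i\ua$ vanishes at $0$, and its image under $\Lambda$ is $-2i\Lambda(\ua)$. Subtracting a multiple of it, we also arrange that $\Lambda(v)\in\R$. Then $v=0$ by Lemma~\ref{l:rigid}(b).

Let $d=1$. Rotations now preserve $\Lambda(u)$, so by Lemma~\ref{l:rigid}(a) they fix every centered solution. Thus $u=g(r)e^{i\theta}$ with $g'(0)=\Lambda(u)\neq0$, and $u$ is determined by $\beta=\arg g'(0)$. Every $\beta$ occurs, by \S\ref{ss:spiral}. For $\beta\in\pi\Z$ the solution is $\pm\ur$, which is stable by Remark~\ref{r:LZ}. The others are unstable by \S\ref{ss:spinst}.

Finally, uniqueness and the uniform bounds imply that $g_\beta$ depends continuously on $\beta$, locally uniformly in $r$. The core sets are rotation invariant and covered by boundedly many unit discs, so they lie in a fixed disc. Lemma~\ref{l:decay} then gives $\int_{r>R}\sigma^2\leq C/R^2$ uniformly in $\beta$, so $P$ is continuous in $\beta$. By (I1) and scaling, it equals $2\pi(1+\delta)$ at $\beta=0$ and $2\pi(1-\delta)$ at $\beta=\pi/2$. It therefore takes all intermediate values. \qed

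\appendix
\section{Slowly growing Jacobi fields of the isotropic vortex}\label{a:jac}

Let $\delta=0$, $\mathcal L(U)[v]=0$ and $\|v\|_{L^2(B_R)}=O(R^{3/2})$. We show that $v$ is a real linear combination of $\partial_xU$, $\partial_yU$ and $iU$. For bounded $v$ this is classical \cite{PR}. The statement for $e^{i\beta}f_0e^{\pm i\theta}$ follows by a phase shift and conjugation.

Since $1-f_0^2\leq C/r^2$, inequality \eqref{eq:cacc} gives
\begin{align}\label{eq:caccU}
\int_{R<r<2R}|\nabla v|^2+(U\cdot v)^2\leq\frac C{R^2}\int_{R/2<r<4R}|v|^2=O(R).
\end{align}
Write $v=(\zeta_1+i\zeta_2)U$ with $\zeta_1,\zeta_2$ real. The equations for $\zeta_1,\zeta_2$ have coefficients independent of $\theta$, so we may assume that both functions have a single angular frequency $n\geq0$. With $t=\ln r$ and $p=rf_0'/f_0=O(e^{-2t})$, the equation for $\zeta_2$ is
\[
\partial_t^2\zeta_2-n^2\zeta_2=-2p\,\partial_t\zeta_2-2\partial_\theta\zeta_1 .
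\]
On $(t,t+1)\times\mathbb S^1$, \eqref{eq:caccU} gives $\|\zeta_1\|_{L^2}=O(e^{-t/2})$ and $\|\zeta_2\|_{H^1}=O(e^{t/2})$. So the right-hand side is $O(e^{-t/2})$ in $L^2$.

If $n\geq1$, the growing solution $e^{nt}$ is excluded, and variation of constants gives $\zeta_2=O(e^{-t/2})$. If $n=0$, then $f_0^2\partial_t\zeta_2$ is constant, and it vanishes by regularity at the origin. Subtracting a multiple of $iU$, we may then assume that $\zeta_2=0$.

In both cases $\int_{r>1}|v|^2/r^2<\infty$. Summing the first inequality in \eqref{eq:caccU} over dyadic $R$ shows that $v$ belongs to the space in (I3). For cut-offs $\chi_R$ at radius $R$,
\[
\mathfrak Q_U[v]=\lim_{R\to\infty}\mathfrak Q_U[\chi_Rv]=\lim_{R\to\infty}\int|\nabla\chi_R|^2|v|^2=0 .
\]
By (I3), $v$ is a combination of $\partial_xU$ and $\partial_yU$.

\end{document}
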